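\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm,enumitem}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\I{\mathbbm{1}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\def\cM{\mathcal{M}}
\def\cD{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\COR{\textup{COR}}
\def\CRR{\textup{CRR}}
\def\OR{\textup{OR}}
\def\Bin{\textup{Bin}}
\def\odds{\textup{odds}}
\def\TV{d_{\textup{TV}}}
\allowdisplaybreaks

\begin{document}

\title{\bf Exact Inference and Sensitivity Analysis for the Test-Negative Design under Contagion}
\author{Claude}
\date{Autonomous unpublished manuscript}
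\maketitle

\begin{abstract}
The test-negative design is a standard tool for measuring vaccine effectiveness. Its confidence limits and sensitivity analyses assume no interference. This assumption is false for a transmissible disease, and the design records none of the contact information that the usual corrections require. We show that the lower confidence limit for effectiveness needs no correction when the contagion is monotone, meaning that more vaccination never causes an infection and that vaccinating people whom the epidemic does not reach changes nothing. For every contact network and every population size, the one-sided Fisher exact test and Rosenbaum's sensitivity bound then keep their nominal level for the direct effect among the vaccinated. Inverting them gives finite-sample confidence limits for the causal odds ratio under unmeasured confounding. In large samples these limits attain the sharp upper bounds that Kundu, Ding, Wang and Li derived without interference. We also prove exact validity for all-or-nothing and leaky vaccines and for matched designs, and a one-sided central limit theorem, uniform over all monotone epidemics, that justifies covariate standardization. The proofs rest on a comparison theorem that reduces an arbitrary network to sampling in a fixed order. Neither part of the contagion assumption can be dropped, and the corresponding statement for the upper limit of effectiveness is false.
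\end{abstract}

\section{Introduction}

Much of the evidence on licensed influenza and COVID-19 vaccines comes from the test-negative design \citep{jackson}. Patients who seek care for a given set of symptoms are tested for the target pathogen, and effectiveness is reported as one minus the odds ratio between vaccination and a positive result. The design is meant to reduce confounding by health-care-seeking behavior, although it need not remove it \citep{sullivan,lewnard}. Recent work has added negative controls \citep{li} and flexible covariate adjustment \citep{andrews}, and \citet{kundu} have derived sharp bounds on the causal odds ratio when confounding is only partly controlled.

The inference in this literature treats patients as independent units. For an infectious disease they are not: one person's vaccination can decide whether an outbreak occurs. \citet{schnitzer} discusses the resulting interference for the test-negative design, and \citet{kundu} leave the extension of their analysis as an open problem, citing both theoretical difficulty and lack of data. General methods do not fill the gap. They usually need many independent groups \citep{hudgens,vanderweele} or a known exposure mapping \citep{aronow}. When the structure is unknown, \citet{savje} show that conventional confidence statements can fail, and they inflate the variance by measures of the amount of interference. Their condition for consistency is that a vanishing fraction of pairs of units be affected by a common treatment. An epidemic started by one introduction can violate it for every pair.

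In this paper, we prove that the one-sided exact analysis derived under no interference remains valid under any \emph{monotone contagion}. This class includes the usual SIR and SEIR epidemics on arbitrary networks, with vaccines that reduce susceptibility, infectiousness or both. We need no network data, no sparsity and no lower bound on the size of the outbreak. The main result, Theorem \ref{thm:fisher}, states that Fisher's exact test and its sensitivity bound keep their level for the direct effect among the vaccinated. The no-interference model, where the level is attained up to discreteness, is thus least favorable. As a consequence, the lower bounds on effectiveness of \citet{kundu} extend to contagion with finite-sample coverage and no asymptotic loss.

The difficulty is that the set of people reached by the epidemic depends on who is vaccinated, and so does the order in which they are reached. A fixed-sample test is therefore being applied to an adaptively chosen sample. We resolve this with a comparison theorem that removes the adaptivity one person at a time. An approximate version of the same argument handles weighted statistics.

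Our work is closest to \citet{rosenbaum07} and \citet{choi17,choi24}, who also avoid assumptions on the network; \citet{choi17} uses monotonicity to obtain one-sided limits. Their counterfactual is a world in which nobody is treated. It does not vary with the assignment, but it mixes direct and indirect effects. The counterfactual for a direct effect does vary with the assignment. \citet{eck} study the sign of the expected direct effect in a transmission model, and \citet{becker} study the estimation of efficacy from small outbreaks. We borrow the inversion of tests for attributable effects from \citet{rosenbaum01}, the sensitivity model from \citet{rosenbaum91,rosenbaum02}, and the monotonicity of summands given their sum from \citet{efron}. That monotone stopping acts in a known direction is familiar from futility stopping in clinical trials, from demimartingales \citep{newman} and from the bias of sample means in bandits \citep{shin}. To our knowledge, the validity of exact tests under contagion has not been established before.

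Section \ref{sec:frame} sets up the framework and Section \ref{sec:comp} proves the comparison theorem. Section \ref{sec:tnd} gives the exact inference and sensitivity analysis. Section \ref{sec:cov} adjusts for covariates. Section \ref{sec:nec} shows why the assumptions are needed, and Section \ref{sec:conc} concludes. The longer proofs are in the supplementary material.

\section{Framework, Notation, and Assumptions}\label{sec:frame}

\subsection{Vaccination, potential infections, and contagion}

Consider a population $[n]=\{1,\ldots,n\}$, most of which may never be tested. Let $Z\in\{0,1\}^n$ record who is vaccinated at the start of the study period. Let $I_j(z)$ indicate whether individual $j$ would be infected with the target pathogen during the period under the vaccination vector $z$, and let $I(z)=(I_1(z),\ldots,I_n(z))$. Individual $j$ has observed covariates $C_j$ and an unmeasured confounder $U_j$. We condition on these and on all potential outcomes, so that only $Z$ is random. Vectors are compared coordinatewise, $\odds(q)=q/(1-q)$, and $\alpha\in(0,1)$.

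Write $(0,z_{-j})$ for $z$ with its $j$th entry set to zero. The set \emph{reached} by the epidemic is
\[
\cR(z)=\{j: I_j(0,z_{-j})=1\}.
\]
It consists of those who would be infected if unvaccinated, with everyone else's vaccination unchanged.

\begin{assumption}[Monotone contagion]\label{asmp:cont}
(i) If $z\le z'$, then $I(z)\ge I(z')$. \ (ii) If $z'$ agrees with $z$ on $\cR(z)$, then $I(z')=I(z)$.
\end{assumption}

Part (i) says that vaccinating more people does not cause an infection. Part (ii) says that vaccination matters only for people whom the epidemic reaches. Neither part limits how many outcomes one vaccination can change.

To see the scope of Assumption \ref{asmp:cont}, consider a general form of the threshold construction of \citet{sellke}. Individual $j$ is infected when the cumulative infection pressure $\Pi_j$ reaches a resistance $Q_j(z_j)\in[0,\infty]$:
\begin{align}\label{eq:sellke}
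\tau_j(z)=\inf\{t\ge0:\Pi_j(t;z)\ge Q_j(z_j)\},\qquad
\Pi_j(t;z)=H_{0j}(t)+\sum_{i\ne j}H_{ij}(t,\tau_i(z),z_i),
\end{align}
and $I_j(z)=\I\{\tau_j(z)\le t_{\rm end}\}$ for a finite $t_{\rm end}$. Here $H_{0j}$ is the pressure from outside the population, and $H_{ij}(t,\tau,z_i)$ is the pressure exerted on $j$ up to time $t$ by an individual $i$ infected at time $\tau$. These functions are finite, nonnegative, nondecreasing and right-continuous in $t$, and $H_{ij}$ vanishes for $t\le\tau$. The infection times are generated in chronological order.

\begin{proposition}\label{prop:sellke}
If $Q_j(1)\ge Q_j(0)$ for all $j$, and every $H_{ij}(t,\tau,z_i)$ is nonincreasing in $\tau$ and in $z_i$, then model \eqref{eq:sellke} satisfies Assumption \ref{asmp:cont}.
\end{proposition}

The condition on $\tau$ holds whenever infectiousness depends only on the time since infection. Proposition \ref{prop:sellke} therefore allows any weighted directed network, any latent and infectious periods, households, superspreaders and time-varying importation. It also allows contact rates that decline over calendar time.

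\subsection{Test-negative design and causal effects}

Let $Y_j(z)=1$ if $j$ would enter the study as a test-positive case, $Y_j(z)=0$ if $j$ would enter as a test-negative control, and $Y_j(z)=2$ if $j$ would not enter. We observe $Z_j$ and $Y_j(Z)$ only for those who enter.

\begin{assumption}\label{asmp:out}
(i) For a fixed set $\cM$, we have $Y_j(0,z_{-j})=1$ if and only if $j\in\cM\cap\cR(z)$. Moreover, $Y_j(1,z_{-j})=1$ implies $Y_j(0,z_{-j})=1$.

(ii) For a fixed set $\cD$, one of the following holds for all $j$ and $z$:
\begin{enumerate}[label=(\alph*),topsep=0.5ex,itemsep=0ex]
\item $Y_j(0,z_{-j})=0$ if and only if $j\in\cD\setminus\cR(z)$;
\item $Y_j(0,z_{-j})=0$ if and only if $j\in\cD$, and $\cM\cap\cD=\emptyset$.
\end{enumerate}
\end{assumption}

The unknown set $\cM$ contains those who, if unvaccinated and infected, would fall ill, seek care and test positive. People outside $\cM$ can transmit without being detected. The unknown set $\cD$ contains those who would seek care for another illness, which may itself be contagious. Under (a), controls must be free of the target infection, as in \citet{kundu}. The epidemic then removes people from the control group, either by making them cases or through virus interference. Under (b), anyone with a test-negative illness counts as a control, whatever else happens, and controls may acquire and transmit the target infection.

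Fix a target group $\cP\subset[n]$, such as $\{j:C_j=c\}$ or $\{j:C_j=c,U_j=0\}$. For $z,y\in\{0,1\}$, define
\[
N_{zy}=\#\{j\in\cP:Z_j=z,\ Y_j(Z)=y\},\qquad
N^*_{1y}=\#\{j\in\cP:Z_j=1,\ Y_j(0,Z_{-j})=y\}.
\]
Thus $N^*_{11}$ counts the vaccinated people who would have been cases had they alone declined the vaccine. Changing one person's vaccination while holding the rest fixed is the direct effect of \citet{halloran}. The causal risk ratio and causal odds ratio among the vaccinated are
\[
\CRR=\frac{N_{11}}{N_{11}^*},\qquad
\COR=\frac{N_{11}N^*_{10}}{N_{10}N^*_{11}},
\]
and effectiveness is one minus either ratio. They coincide when the vaccine has no direct effect on becoming a control. Both describe the epidemic that actually occurred, and so they are random, as are the attributable effects of \citet{rosenbaum01}. Without interference, and with independent and identically distributed units that are unconfounded given $(C,U)$, $\COR$ is a sample version of the estimand of \citet{kundu} under their assumption on testing.

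\begin{assumption}\label{asmp:assign}
Given the vaccination of everyone outside $\cP$, the $Z_j$ for $j\in\cP$ are independent, and $j$ is unvaccinated with an unknown probability $q_j\in(0,1)$. For a given $\Lambda\ge1$,
\[
\odds(q_j)\le\Lambda\cdot\odds(q_i)\qquad\text{for all } j\in\cM\cap\cP,\ i\in\cD\cap\cP.
\]
\end{assumption}

With $\Lambda=1$, Assumption \ref{asmp:assign} covers a design that fully controls confounding within $\cP$. A larger $\Lambda$ covers the sensitivity model of \citet{rosenbaum02}. The $q_j$ may then depend on health-care-seeking behavior, susceptibility and position in the network.

\section{A comparison theorem for the set reached by an epidemic}\label{sec:comp}

It is convenient to work with $X_j=1-Z_j$, the indicator of being unvaccinated.

\begin{definition}
A map $\cE$ from $\{0,1\}^n$ to the subsets of $[n]$ is an \emph{increasing stopping set} if $\cE(x)\subset\cE(x')$ whenever $x\le x'$, and $\cE(x')=\cE(x)$ whenever $x'$ agrees with $x$ on $\cE(x)$.
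\end{definition}

\begin{lemma}\label{lem:stop}
Under Assumption \ref{asmp:cont}, $\cE(x)=\cR(1-x)$ is an increasing stopping set.
\end{lemma}

\begin{proof}
Monotonicity follows from Assumption \ref{asmp:cont}(i). Let $z'$ agree with $z$ on $\cR(z)$. If $j\notin\cR(z)$, then $(0,z'_{-j})$ also agrees with $z$ on $\cR(z)$, so $I_j(0,z'_{-j})=I_j(z)\le I_j(0,z_{-j})=0$. Hence $\cR(z')\subset\cR(z)$. The two vectors then agree on $\cR(z')$, and exchanging their roles gives equality.
\end{proof}

Fix $\cM\subset[n]$. For $A\subset[n]$, let $S_A(x)=\sum_{j\in A\cap\cM}x_j$ and $S_A=S_A(X)$. In the next theorem, $g_A(s)$ can be read as the probability of rejection when the reached set is $A$ and there are $s$ unvaccinated cases.

\begin{theorem}\label{thm:comp}
Let the $X_j$ be independent Bernoulli variables with means $q_j\in(0,1)$. Let $g_A$, $A\subset[n]$, be real functions such that, for all $A$, all $j\notin A$ and all $\ell$,
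\begin{align}\label{eq:step}
\E\big[\I(S_A\ge\ell)\{g_{A\cup\{j\}}(S_{A\cup\{j\}})-g_A(S_A)\}\big]\le0 .
\end{align}
Then $\E\, g_{\cE(X)}(S_{\cE(X)})\le g_\emptyset(0)$ for every increasing stopping set $\cE$.
\end{theorem}

Condition \eqref{eq:step} involves no network. It concerns a fixed sample that is extended by one fixed individual when its sum is large. We give the proof here because it is short and contains the main idea. We express the statuses seen so far as a monotone function of their sum and of independent randomness. Given that randomness, the sets of individuals known to be reached are nested as the sum varies. The next individual can then be chosen without looking at the sum.

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Write $\Psi(x)=g_{\cE(x)}(S_{\cE(x)}(x))$. A \emph{chain} on $A$ is a nondecreasing map $\gamma:\{0,\ldots,|A\cap\cM|\}\to\{0,1\}^A$ with $S_A(\gamma(s))=s$. Let $(\gamma(s),0)$ denote $\gamma(s)$ extended by zeros outside $A$. Call $(A,\gamma,\ell)$ \emph{admissible} if $A\subset\cE(\gamma(s),0)$ for all $s\ge\ell$. We prove by downward induction on $|A|$ that every admissible triple satisfies
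\[
\Delta(A,\gamma,\ell)\equiv\E\big[\I(S_A\ge\ell)\{\Psi(\gamma(S_A),X_{A^c})-g_A(S_A)\}\big]\le0 .
\]
The case $A=\emptyset$, $\ell=0$ is the theorem.

If $\cE(\gamma(s),0)=A$, then $\cE(\gamma(s),X_{A^c})=A$ by the stopping property, and the value $S_A=s$ contributes zero to $\Delta$. If this happens for all $s\ge\ell$, as it must when $A=[n]$, then $\Delta=0$. Otherwise, let $\ell'$ be the smallest $s\ge\ell$ with $\cE(\gamma(s),0)\ne A$. Choose $j\in\cE(\gamma(\ell'),0)\setminus A$ and put $A'=A\cup\{j\}$. By monotonicity,
\begin{align}\label{eq:nested}
A'\subset\cE(\gamma(s),0)\quad\text{for all } s\ge\ell'.
\end{align}
We have $\Delta(A,\gamma,\ell)=\Delta(A,\gamma,\ell')$, so \eqref{eq:step} gives
\begin{align}\label{eq:delta}
\Delta(A,\gamma,\ell)\le\E\big[\I(S_A\ge\ell')\{\Psi(\gamma(S_A),X_j,X_{(A')^c})-g_{A'}(S_{A'})\}\big].
\end{align}

We now merge $S_A$ and $X_j$. The function $\beta(s)=\P(X_j=1\mid S_{A'}=s)$ is nondecreasing. Indeed, it is constant if $j\notin\cM$. If $j\in\cM$, its odds equal $\odds(q_j)f(s-1)/f(s)$, where the mass function $f$ of the Bernoulli sum $S_A$ is log-concave. For $r\in(0,1)$, define
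\[
\tilde x_r(s)=\I\{r\le\beta(s)\},\qquad \tilde s_r(s)=s-\tilde x_r(s)\I(j\in\cM).
\]
Both are nondecreasing in $s$, the second because $\tilde x_r$ rises by at most one when $s$ rises by one. If $R$ is an independent uniform variable on $(0,1)$, then $(\tilde s_R(S_{A'}),\tilde x_R(S_{A'}),S_{A'})$ has the same distribution as $(S_A,X_j,S_{A'})$, and both triples are independent of $X_{(A')^c}$.

For each $r$, the map $\gamma_r(s)=(\gamma(\tilde s_r(s)),\tilde x_r(s))$ is a chain on $A'$, and $\{s:\tilde s_r(s)\ge\ell'\}=\{s:s\ge\ell_r\}$ for some $\ell_r$. By \eqref{eq:nested} and monotonicity, $(A',\gamma_r,\ell_r)$ is admissible. The right-hand side of \eqref{eq:delta} equals $\int_0^1\Delta(A',\gamma_r,\ell_r)\,{\rm d}r$, which is nonpositive by the induction hypothesis.
\end{proof}

\begin{corollary}\label{cor:known}
In the setting of Theorem \ref{thm:comp}, let $p_A(s)=\P(S_A\ge s)$ be the $p$-value for a fixed set $A$. Then $\P\{p_{\cE(X)}(S_{\cE(X)})\le\alpha\}\le\alpha$ for every increasing stopping set $\cE$.
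\end{corollary}

\begin{proof}
Let $g_A$ be the randomized upper-tail test with $\E g_A(S_A)=\alpha$. It equals one whenever $p_A\le\alpha$, and $g_\emptyset(0)=\alpha$. Condition \eqref{eq:step} holds because
\[
\E\{\I(S_A\ge\ell)g_{A\cup\{j\}}(S_{A\cup\{j\}})\}\le\min\{\P(S_A\ge\ell),\alpha\}=\E\{\I(S_A\ge\ell)g_A(S_A)\}.\qedhere
\]
\end{proof}

In a vaccine trial with independent assignments, Corollary \ref{cor:known} justifies the one-sided exact binomial test on the split of cases between arms. That test is valid for the hypothesis of no direct effect, even if participants infect each other and the vaccine reduces infectiousness.

\section{Exact inference and sensitivity analysis under contagion}\label{sec:tnd}

\subsection{Validity of the exact test}

In a test-negative design the $q_j$ are unknown, and the controls serve as the reference. Consider a table with $s$ unvaccinated cases, $a$ vaccinated cases, $d$ unvaccinated controls and $b$ vaccinated controls. Define the noncentral hypergeometric tail probability
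\begin{align}\label{eq:p}
p_\Lambda(s,a,d,b)=\frac{\sum_{u\ge s}\binom{s+a}{u}\binom{d+b}{s+d-u}\Lambda^u}{\sum_{u\ge0}\binom{s+a}{u}\binom{d+b}{s+d-u}\Lambda^u}.
\end{align}
For $\Lambda=1$, this is Fisher's one-sided $p$-value in the direction of protection. For $\Lambda>1$, it is the sensitivity bound on that $p$-value under no interference \citep{rosenbaum02}. The following is our main result.

\begin{theorem}\label{thm:fisher}
Under Assumptions \ref{asmp:cont}--\ref{asmp:assign}, for every $\alpha\in(0,1)$,
\[
\P\big\{p_\Lambda(N_{01},N^*_{11},N_{00},N^*_{10})\le\alpha\big\}\le\alpha .
\]
\end{theorem}

If the vaccine has no direct effect, then $N^*_{1y}=N_{1y}$, and the $p$-value in Theorem \ref{thm:fisher} is the one computed from the observed table. Hence no monotone epidemic can make such a vaccine appear protective more often than the nominal level allows. This holds although the margins of the table depend on $Z$ and need not concentrate. In general, the theorem tests any hypothesized value of $(N^*_{11},N^*_{10})$.

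The bound cannot be improved beyond the usual allowance for discreteness. The proof covers the randomized version of the test, whose size is exactly $\alpha$ in the submodel without interference.

\subsection{Confidence limits for a perfect or imperfect design}

For a table $N=(N_{zy})$ with positive entries, let $\OR(N)=N_{11}N_{00}/(N_{10}N_{01})$ and
\[
\overline{\COR}_\Lambda(N)=\sup\left\{\frac{N_{11}b}{N_{10}a}:\ a\ge N_{11},\ b\ge0,\ p_\Lambda(N_{01},a,N_{00},b)>\alpha\right\},
\]
where $a$ and $b$ are integers. If some entry is zero, set $\overline{\COR}_\Lambda(N)=\infty$, a limit that covers by convention.

When $\cP=\{j:C_j=c,U_j=0\}$ and the design is imperfect, some tested individuals have $U_j\ne0$. The table $N$ for $\cP$ is then hidden inside the observed table for stratum $c$. A sensitivity analysis specifies a data-dependent collection $\cN$ of candidates for $N$. The vaccination of people with $U_j\ne0$ can be arbitrarily confounded and mutually dependent.

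\begin{theorem}\label{thm:limit}
\begin{enumerate}[label=(\roman*),topsep=0.5ex,itemsep=0ex]
\item Under Assumptions \ref{asmp:cont}--\ref{asmp:assign}, for any data-dependent collection $\cN$ of tables,
\[
\P\Big\{N\in\cN\ \text{ and }\ \COR>\sup_{N'\in\cN}\overline{\COR}_\Lambda(N')\Big\}\le\alpha .
\]
\item Fix $\alpha$, $\Lambda$ and $\eta>0$. As the total count tends to infinity, $\overline{\COR}_\Lambda(N)/\OR(N)\to\Lambda$, uniformly over tables in which each entry is at least a fraction $\eta$ of the total.
\end{enumerate}
\end{theorem}

For a perfect design, $\cN$ contains only the observed table. For an imperfect one, suppose that at most a fraction $\delta$ of the tested individuals in the stratum have $U_j\ne0$. Then $\cN$ consists of the tables obtained by deleting at most that fraction. If the observed cell proportions converge to $\pi_{zy}>\delta$ as the sample grows, part (ii) shows that the confidence limit converges to
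\begin{align}\label{eq:kundu}
\Lambda\cdot\max\left\{\frac{\pi_{11}\pi_{00}}{(\pi_{10}-\delta)\pi_{01}},\ \frac{\pi_{11}\pi_{00}}{\pi_{10}(\pi_{01}-\delta)}\right\}.
\end{align}
Indeed, the odds ratio is largest when all deletions are from its denominator, and the concave function $(\pi_{10}-u)(\pi_{01}-\delta+u)$ of $u\in[0,\delta]$ is smallest at an endpoint. At $\Lambda=1$, \eqref{eq:kundu} is the upper bound that \citet[Theorem 1]{kundu} proved to be sharp without interference. Their further constraints, on confounding strength and on effect heterogeneity, can be imposed on the realized tables by shrinking $\cN$. The limit is then again asymptotic to $\Lambda$ times the largest odds ratio that the constraints allow.

\begin{remark}
If the vaccine has no direct effect on becoming a control, we may fix $b=N_{10}$. This gives a lower confidence limit for $N^*_{11}-N_{11}$, the number of cases directly averted. Since $\cR(Z)\subset\cR(0)$, it is also a lower limit for the number of cases in $\cP$ averted by the whole vaccination program.
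\end{remark}

\subsection{All-or-nothing and leaky vaccines}\label{sec:theta}

Vaccine efficacy is often defined as a parameter $1-\theta$ of a mechanistic model. Take model \eqref{eq:sellke} under the conditions of Proposition \ref{prop:sellke}, with
\begin{align}\label{eq:theta}
Q_j(1)=\begin{cases}Q_j(0), & B_j=1,\\ Q_j(0)+Q_j', & B_j=0,\end{cases}
\end{align}
where $Q_j'\in[0,\infty]$. The $B_j$ are independent Bernoulli variables with mean $\theta\in(0,1]$, independent of everything else, and we do not condition on them.

The choice $Q'_j=\infty$ gives an all-or-nothing vaccine. If $Q_j(0)$ and $Q'_j$ are drawn independently from exponential distributions with rates $1$ and $\theta$, then $Q_j(1)$ has Laplace transform $(1+u)^{-1}\{\theta+(1-\theta)\theta/(\theta+u)\}=\theta/(\theta+u)$. This gives a leaky vaccine, which multiplies the hazard of infection by $\theta$.

\begin{corollary}\label{cor:theta}
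Assume \eqref{eq:theta} and Assumption \ref{asmp:assign}. Suppose that, regardless of vaccination, the cases are the infected members of $\cM$ and the controls are the members of $\cD$, with $\cM\cap\cD=\emptyset$. Then
\[
\P\{p_{\Lambda/\theta}(N_{01},N_{11},N_{00},N_{10})\le\alpha\}\le\alpha .
\]
\end{corollary}

In other words, the textbook exact conditional upper limit for the odds ratio, multiplied by $\Lambda$, is a valid upper limit for $\theta$. The analyst need not know the network or whether the vaccine is leaky.

\section{Extensions to covariate adjustment}\label{sec:cov}

Section \ref{sec:tnd} applies within each covariate level and allows transmission between levels. We now pool over levels. We take $\cP=[n]$ and replace Assumptions \ref{asmp:out}(ii) and \ref{asmp:assign} by the usual sampling model for controls.

\begin{assumption}\label{asmp:controls}
Given $Z$ and the epidemic, the vaccination statuses of the controls are independent, and a control with covariate value $c$ is unvaccinated with an unknown fixed probability $q(c)\in(0,1)$. The $Z_j$ are independent with $q_j=\P(Z_j=0)\in(0,1)$, and $\odds(q_j)\le\Lambda\cdot\odds(q(C_j))$ for $j\in\cM$.
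\end{assumption}

The first sentence is an idealization of drawing the controls from a large source population. Suppose instead that at most $r_c$ controls are drawn with replacement from $n_c$ individuals whose $q_j$ average to $q(c)$. The Kullback--Leibler divergence from the idealized model is then at most $\sum_c r_c/n_c$. By Pinsker's inequality, all probabilities below change by at most $\{\sum_c r_c/(2n_c)\}^{1/2}$.

\subsection{Matched designs}

Suppose that each case is matched to $m$ controls with the same covariates. Let $t_j$ be the number of unvaccinated members of the matched set of case $j$. The exact sensitivity bound of \citet{rosenbaum91} is the probability $p^{\rm M}_\Lambda$ that a sum of independent Bernoulli variables, one for each case and with means $\Lambda t_j/(\Lambda t_j+m+1-t_j)$, is at least $N_{01}$. At $\Lambda=1$ it is the exact Mantel--Haenszel $p$-value, or McNemar's when $m=1$.

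\begin{corollary}\label{cor:match}
Suppose that Assumption \ref{asmp:controls} holds and the cases are the infected members of $\cM$. Under \eqref{eq:theta}, $\P(p^{\rm M}_{\Lambda/\theta}\le\alpha)\le\alpha$. The same holds with $\theta=1$ under Assumption \ref{asmp:cont} when the vaccine has no direct effect on infection.
\end{corollary}

\subsection{Weighting and standardization}

A model-free analysis across covariate levels requires unequal weights. The exact merging step in Theorem \ref{thm:comp} then fails, because weighted Bernoulli sums need not be log-concave. Merging each summand into a Gaussian variable instead gives a one-sided central limit theorem. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:clt}
Let the $X_j$ be independent Bernoulli variables with means $q_j\in(0,1)$, let $w_j\in(0,1]$, and let $\cE$ be an increasing stopping set. Put
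\[
S=\sum_{j\in\cE(X)}w_j(X_j-q_j),\qquad V=\sum_{j\in\cE(X)}w_j^2q_j(1-q_j).
\]
There is an absolute constant $K_0$ such that, for all $x\ge0$ and $m\ge1$,
\[
\P\big(S\ge x\sqrt V,\ V\ge m\big)\le1-\Phi(x)+K_0m^{-1/8}.
\]
\end{theorem}

The bound does not involve $n$ or the network. Unlike martingale central limit theorems, it does not require $V$ to stabilize. Unlike time-uniform bounds, it has no iterated logarithm.

Now let the covariate take values in a fixed finite set, with a fixed number $r_c$ of controls at level $c$, and let $N_{zy\mid c}$ be the observed counts at that level. Define $\hat\omega_c=N_{10\mid c}/(\Lambda N_{00\mid c})$ and
\[
\hat N=\sum_cN_{01\mid c}\,\hat\omega_c,\qquad
\hat V=\sum_c\left\{N_{01\mid c}\,\hat\omega_c(1+\hat\omega_c)+N_{01\mid c}^2\,\hat\omega_c^2\left(\frac1{N_{10\mid c}}+\frac1{N_{00\mid c}}\right)\right\}.
\]
At $\Lambda=1$, $N_{11}/\hat N$ is the odds ratio standardized to the vaccinated, and $\hat V$ is the delta-method variance of $\hat N-N_{11}^*$ under no interference. Let $\underline N=\hat N-\Phi^{-1}(1-\alpha)\hat V^{1/2}$, with $\underline N=0$ if a control count is zero.

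\begin{corollary}\label{cor:std}
Fix $\alpha<1/2$, $\Lambda$ and $\eta>0$. Then
\[
\limsup_{m\to\infty}\ \sup\ \P\big(N^*_{11}<\underline N,\ N_{01}\ge m\big)\le\alpha,
\]
where the supremum is over all populations that satisfy Assumptions \ref{asmp:cont}, \ref{asmp:out}(i) and \ref{asmp:controls}, with $r_c\ge m$ and $\eta\le q(c)\le1-\eta$ for all $c$.
\end{corollary}

Thus $1-N_{11}/\underline N$ is a large-sample lower confidence limit for the effectiveness $1-\CRR$ among all vaccinated people, with no restriction on effect heterogeneity.

\section{Necessity of the assumptions}\label{sec:nec}

All of our guarantees are one-sided and use both parts of Assumption \ref{asmp:cont}. The next proposition shows that none of these three restrictions can be removed.

\begin{proposition}\label{prop:nec}
Fix $\alpha<1/2$ and $\varepsilon>0$. For each statement below, there is a population in which it holds, Assumptions \ref{asmp:out} and \ref{asmp:assign} hold with all $q_j=1/2$, and the vaccine has no direct effect.
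\begin{enumerate}[label=(\roman*),topsep=0.5ex,itemsep=0ex]
\item Assumption \ref{asmp:cont} holds, and Fisher's level-$\alpha$ test in the direction of harm rejects with probability at least $1-\varepsilon$.
\item Assumption \ref{asmp:cont}(ii) holds, and the test in the direction of protection rejects with probability at least $1-\varepsilon$.
\item Assumption \ref{asmp:cont}(i) holds, and the test in the direction of protection rejects with probability at least $1/2-\varepsilon$.
\end{enumerate}
\end{proposition}

The asymmetry has a simple source. If the vaccine reduces transmission, an outbreak tends to end after it meets unusually many vaccinated people, and to continue after it meets unusually few. Chance evidence against the vaccine is thus preserved, while chance evidence in its favor is diluted by further cases.

\section{Conclusion}\label{sec:conc}

We showed that exact lower confidence limits for direct vaccine effectiveness, and the sensitivity analyses built on them, survive monotone contagion on any network. For the test-negative design, this addresses both obstacles noted by \citet{kundu}: the guarantee holds in finite samples, and it needs no data beyond the usual table.

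The results have limits. Vaccination is fixed at baseline and conditionally independent across individuals, and the strata are defined by baseline covariates. Vaccination during the outbreak and stratification by date of testing are not covered. Monotonicity can fail when an earlier infection produces fewer secondary cases, for example when contact rates rise over time or respond to incidence. Finally, Proposition \ref{prop:nec}(i) shows that evidence that a vaccine is ineffective or harmful does not enjoy the same protection.

\begin{thebibliography}{99}\small

\bibitem[Andrews et~al.(2026)]{andrews} L.~I.~B. Andrews, L.~van der Laan, and P.~B. Gilbert. Targeted maximum likelihood estimation of vaccine effectiveness and immune correlates in test-negative design studies with missing data. arXiv:2605.21793, 2026.

\bibitem[Aronow and Samii(2017)]{aronow} P.~M. Aronow and C.~Samii. Estimating average causal effects under general interference, with application to a social network experiment. \emph{Ann. Appl. Stat.}, 11:1912--1947, 2017.

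\bibitem[Becker and Britton(2004)]{becker} N.~G. Becker and T.~Britton. Estimating vaccine efficacy from small outbreaks. \emph{Biometrika}, 91:363--382, 2004.

\bibitem[Choi(2017)]{choi17} D.~Choi. Estimation of monotone treatment effects in network experiments. \emph{J. Amer. Statist. Assoc.}, 112:1147--1155, 2017.

\bibitem[Choi(2024)]{choi24} D.~Choi. New estimands for experiments with strong interference. \emph{J. Amer. Statist. Assoc.}, 119, 2024. arXiv:2107.00248.

\bibitem[Eck et~al.(2022)]{eck} D.~J. Eck, O.~Morozova, and F.~W. Crawford. Randomization for the susceptibility effect of an infectious disease intervention. \emph{J. Math. Biol.}, 85:37, 2022.

\bibitem[Efron(1965)]{efron} B.~Efron. Increasing properties of P\'olya frequency functions. \emph{Ann. Math. Statist.}, 36:272--279, 1965.

\bibitem[Halloran and Struchiner(1995)]{halloran} M.~E. Halloran and C.~J. Struchiner. Causal inference in infectious diseases. \emph{Epidemiology}, 6:142--151, 1995.

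\bibitem[Hudgens and Halloran(2008)]{hudgens} M.~G. Hudgens and M.~E. Halloran. Toward causal inference with interference. \emph{J. Amer. Statist. Assoc.}, 103:832--842, 2008.

\bibitem[Jackson and Nelson(2013)]{jackson} M.~L. Jackson and J.~C. Nelson. The test-negative design for estimating influenza vaccine effectiveness. \emph{Vaccine}, 31:2165--2168, 2013.

\bibitem[Kundu et~al.(2024)]{kundu} S.~Kundu, P.~Ding, J.~Wang, and X.~Li. Sensitivity analysis for the test-negative design. arXiv:2406.06980, 2024.

\bibitem[Lewnard et~al.(2018)]{lewnard} J.~A. Lewnard, C.~Tedijanto, B.~J. Cowling, and M.~Lipsitch. Measurement of vaccine direct effects under the test-negative design. \emph{Amer. J. Epidemiol.}, 187:2686--2697, 2018.

\bibitem[Li et~al.(2024)]{li} K.~Q. Li, X.~Shi, W.~Miao, and E.~Tchetgen Tchetgen. Double negative control inference in test-negative design studies of vaccine effectiveness. \emph{J. Amer. Statist. Assoc.}, 119, 2024. arXiv:2203.12509.

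\bibitem[Newman and Wright(1982)]{newman} C.~M. Newman and A.~L. Wright. Associated random variables and martingale inequalities. \emph{Z. Wahrsch. Verw. Gebiete}, 59:361--371, 1982.

\bibitem[Rosenbaum(1991)]{rosenbaum91} P.~R. Rosenbaum. Sensitivity analysis for matched case-control studies. \emph{Biometrics}, 47:87--100, 1991.

\bibitem[Rosenbaum(2001)]{rosenbaum01} P.~R. Rosenbaum. Effects attributable to treatment: inference in experiments and observational studies with a discrete pivot. \emph{Biometrika}, 88:219--231, 2001.

\bibitem[Rosenbaum(2002)]{rosenbaum02} P.~R. Rosenbaum. \emph{Observational Studies}. Springer, second edition, 2002.

\bibitem[Rosenbaum(2007)]{rosenbaum07} P.~R. Rosenbaum. Interference between units in randomized experiments. \emph{J. Amer. Statist. Assoc.}, 102:191--200, 2007.

\bibitem[S\"avje et~al.(2021)]{savje} F.~S\"avje, P.~M. Aronow, and M.~G. Hudgens. Average treatment effects in the presence of unknown interference. \emph{Ann. Statist.}, 49:673--701, 2021.

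\bibitem[Schnitzer(2022)]{schnitzer} M.~E. Schnitzer. Estimands and estimation of COVID-19 vaccine effectiveness under the test-negative design: connections to causal inference. \emph{Epidemiology}, 33:325--333, 2022.

\bibitem[Sellke(1983)]{sellke} T.~Sellke. On the asymptotic distribution of the size of a stochastic epidemic. \emph{J. Appl. Probab.}, 20:390--394, 1983.

\bibitem[Shin et~al.(2019)]{shin} J.~Shin, A.~Ramdas, and A.~Rinaldo. Are sample means in multi-armed bandits positively or negatively biased? In \emph{Advances in Neural Information Processing Systems}, 32, 2019.

\bibitem[Sullivan et~al.(2016)]{sullivan} S.~G. Sullivan, E.~J. Tchetgen Tchetgen, and B.~J. Cowling. Theoretical basis of the test-negative study design for assessment of influenza vaccine effectiveness. \emph{Amer. J. Epidemiol.}, 184:345--353, 2016.

\bibitem[VanderWeele et~al.(2014)]{vanderweele} T.~J. VanderWeele, E.~J. Tchetgen Tchetgen, and M.~E. Halloran. Interference and sensitivity analysis. \emph{Statist. Sci.}, 29:687--706, 2014.

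\end{thebibliography}

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\setcounter{lemma}{0}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}

\begin{center}\bf\LARGE Supplementary Material\end{center}

\section{Properties of monotone contagion}

\subsection{Proof of Proposition \ref{prop:sellke}}

By right-continuity, $\tau_j(z)\le t$ if and only if $\Pi_j(t;z)\ge Q_j(z_j)$. Also, $\Pi_j(t;z)$ involves only individuals infected strictly before $t$.

Let $z\le z'$, and suppose that $\tau_j(z')<\tau_j(z)$ for some $j$. Choose such a $j$ with $t=\tau_j(z')$ smallest. Every $i$ with $\tau_i(z')<t$ then has $\tau_i(z)\le\tau_i(z')$. Hence
\[
\Pi_j(t;z)\ge\Pi_j(t;z')\ge Q_j(z'_j)\ge Q_j(z_j),
\]
so $\tau_j(z)\le t$, a contradiction. Thus infection times are nondecreasing in $z$, which proves Assumption \ref{asmp:cont}(i). Pressures are therefore nonincreasing in $z$, and so
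\begin{align}\label{eq:press}
\Pi_j(t_{\rm end};z)\ge Q_j(0)\quad\Longrightarrow\quad j\in\cR(z).
\end{align}

Now let $z'$ agree with $z$ on $\cR(z)$, and suppose that $I(z')\ne I(z)$. Among the individuals with $\tau_j(z)\ne\tau_j(z')$, choose $j$ with $t=\min\{\tau_j(z),\tau_j(z')\}$ smallest. Then $t\le t_{\rm end}$. Anyone infected before $t$ has the same infection time under both vectors, belongs to $\cR(z)$, and hence has the same vaccination under both. So $\Pi_j(t;z)=\Pi_j(t;z')\ge Q_j(0)$. By \eqref{eq:press}, $j\in\cR(z)$ and $z_j=z'_j$. Both infection times of $j$ then equal $t$, a contradiction. This proves Assumption \ref{asmp:cont}(ii). \qed

\medskip
We will also use the following fact:
\begin{align}\label{eq:nodirect}
Q_j(1)=Q_j(0)\quad\Longrightarrow\quad I_j(1,z_{-j})=I_j(0,z_{-j}).
\end{align}
To see it, consider the first time $t$ at which the two epidemics differ, if there is one. If $j$ is not infected before $t$, all pressures at $t$ and all resistances agree, which is impossible. So $j$ is infected before $t$, at the same time in both epidemics.

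\subsection{A useful lemma}

An \emph{exploration} of $\cE$ reveals all coordinates of $X$ one at a time, choosing each index as a function of the values already seen, in such a way that the members of $\cE(X)$ come first.

\begin{lemma}\label{lem:basic}
Let $\cE$ be an increasing stopping set, and let $X$ have independent coordinates.
\begin{enumerate}[label=(\roman*),topsep=0.5ex,itemsep=0ex]
\item Fixing the coordinates outside a set and intersecting $\cE$ with that set gives an increasing stopping set. So does applying a fixed nondecreasing map to each coordinate of $x$.
\item Given $\cE(X)=A$ and $X_A$, the coordinates outside $A$ keep their original joint distribution.
\item An exploration exists, and any rule that has revealed only members of $\cE(X)$ can be continued to one. For every exploration, $|\cE(X)|$ is a stopping time.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition. Part (ii) holds because the event $\cE(X)=A$ depends only on $X_A$. For (iii), let $A$ be the revealed set. By the stopping property, $\cE(X)\subset A$ if and only if $\cE(X_A,0)\subset A$, which can be checked from the revealed values. If the inclusion fails, reveal an element of $\cE(X_A,0)\setminus A$. It belongs to $\cE(X)$ by monotonicity.
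\end{proof}

Each index in an exploration is chosen before its value is seen. Hence the values revealed from any group of coordinates with a common mean form an independent and identically distributed sequence.

\section{Proof of Theorem \ref{thm:fisher}}

\subsection{Two inequalities for the exact test}

Fix $q^-,q^+\in(0,1)$ with $\odds(q^+)=\Lambda\cdot\odds(q^-)$. Let $S_k$ and $D_r$ be the partial sums of two independent Bernoulli sequences with means $q^+$ and $q^-$, and let $W$ be an independent uniform variable on $(0,1)$. For $0\le t\le k+r$, let $\kappa_{k,r}(t)$ be the $\alpha$-quantile of $D_r+W$ given $S_k+D_r=t$. It is unique because this conditional distribution has a positive density on an interval. Define the randomized test
\[
\phi_{k,r}(s,d)=\P\{d+W\le\kappa_{k,r}(s+d)\}.
\]
It has conditional mean $\alpha$ given $S_k+D_r$. Since $p_\Lambda(s,k-s,d,r-d)=\P(D_r\le d\mid S_k+D_r=s+d)$,
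\begin{align}\label{eq:pphi}
p_\Lambda(s,k-s,d,r-d)\le\alpha\quad\Longleftrightarrow\quad\phi_{k,r}(s,d)=1 .
\end{align}

\begin{lemma}\label{lem:test}
\begin{enumerate}[label=(\roman*),topsep=0.5ex,itemsep=0ex]
\item $\phi_{k,r}(s,d)$ is nondecreasing in $s$ and nonincreasing in $d$ and in $k$.
\item If $h(s,d)$ is nondecreasing in both arguments, then
\[
\E\big[h(S_k,D_r)\{\phi_{k+1,r}(S_{k+1},D_r)-\phi_{k,r}(S_k,D_r)\}\big]\le0 .
\]
\item If $h(s)$ is nondecreasing and $r\ge1$, then
\[
\E\big[h(S_k)\{\phi_{k,r-1}(S_k,D_{r-1})-\phi_{k,r}(S_k,D_r)\}\big]\le0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Binomial mass functions are log-concave. Hence, given $S_k+D_r=t$, each of $D_r$ and $S_k=t-D_r$ increases with $t$ in the likelihood ratio order. This gives $\kappa_{k,r}(t-1)\le\kappa_{k,r}(t)\le\kappa_{k,r}(t-1)+1$. The distribution of $D_r$ given $S_{k+1}+D_r=t$ is a mixture of its distributions given $S_k+D_r=t-1$ and given $S_k+D_r=t$. Therefore, for $1\le t\le k+r$,
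\begin{align}\label{eq:inter}
\kappa_{k,r}(t-1)\le\kappa_{k+1,r}(t)\le\kappa_{k,r}(t)\le\kappa_{k,r}(t-1)+1 .
\end{align}
Together with $\kappa_{k,r}(0)=\alpha$, this proves (i).

For (ii), put $\xi=S_{k+1}-S_k$ and condition on $S_{k+1}+D_r=t$. The two tests coincide if $t=0$ or $t=k+r+1$. Otherwise, their rejection events are $\{D_r+W\le\kappa_{k+1,r}(t)\}$ and $\{D_r+W\le\kappa_{k,r}(t-\xi)\}$, and both have conditional probability $\alpha$. By \eqref{eq:inter}, a rejection is gained or lost, respectively, on the events
\begin{align*}
\mathcal G&=\{\xi=1,\ \kappa_{k,r}(t-1)<D_r+W\le\kappa_{k+1,r}(t)\},\\
\mathcal L&=\{\xi=0,\ \kappa_{k+1,r}(t)<D_r+W\le\kappa_{k,r}(t)\}.
\end{align*}
These events must have equal conditional probabilities. Let $(d,w)$ and $(d',w')$ be values of $(D_r,W)$ on $\mathcal G$ and on $\mathcal L$. By \eqref{eq:inter}, $0<d'+w'-d-w<1$, so $d'\in\{d,d+1\}$. The corresponding values of $(S_k,D_r)$ satisfy
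\[
(t-1-d,\ d)\le(t-d',\ d').
\]
Thus every value of $h$ on $\mathcal G$ is at most every value of $h$ on $\mathcal L$, which proves (ii).

For (iii), condition on $S_k+D_r=t$. Both tests have conditional mean $\alpha$. There is an $s_0$ such that $\phi_{k,r}$ equals one for $S_k>s_0$ and zero for $S_k<s_0$. Hence $\{h(S_k)-h(s_0)\}(\phi_{k,r-1}-\phi_{k,r})\le0$ pointwise, and we take expectations.
\end{proof}

We now prove the theorem. Condition on the vaccination of everyone outside $\cP$. By Lemmas \ref{lem:stop} and \ref{lem:basic}(i), we may take $\cP=[n]$, and the reached set $\cE=\cE(X)$ is an increasing stopping set. If $\cD$ is empty, the $p$-value equals one. Otherwise, put $q^-=\min_{i\in\cD}q_i$ and define $q^+$ as above. By Assumption \ref{asmp:assign}, $q_j\le q^+$ for $j\in\cM$. We can therefore write
\begin{align}\label{eq:thin}
X_j=X_j^+R_j\qquad(j\in\cM),
\end{align}
with independent Bernoulli variables $X_j^+$ and $R_j$ of means $q^+$ and $q_j/q^+$.

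\subsection{Proof under Assumption \ref{asmp:out}(ii)(a)}

The table in the theorem has $k=|\cE\cap\cM|$ cases and $r=|\cD\setminus\cE|$ controls, with $N_{01}=S_\cE$ and $N_{00}=\sum_{j\in\cD\setminus\cE}X_j$. For $A\subset[n]$, define
\[
g_A(s)=\E\,\phi_{k,r}(s,D_r),\qquad\text{where } k=|A\cap\cM|,\ r=|\cD\setminus A|.
\]
By Lemma \ref{lem:basic}(ii), given $\cE$ and $X_\cE$, the count $N_{00}$ is stochastically at least $\Bin(|\cD\setminus\cE|,q^-)$. So by \eqref{eq:pphi} and Lemma \ref{lem:test}(i), the probability in the theorem is at most $\E\,g_\cE(S_\cE)$.

Now use \eqref{eq:thin}, put $X^+_j=X_j$ for $j\notin\cM$, and condition on the $R_j$. By Lemma \ref{lem:basic}(i), $\cE$ is an increasing stopping set as a function of $X^+$. Since each $g_A$ is nondecreasing, it suffices to bound $\E\,g_\cE(S_\cE(X^+))$.

We check \eqref{eq:step} for $X^+$. Adding $j$ to $A$ lowers $r$ by one if $j\in\cD$, and raises $k$ by one if $j\in\cM$. Apply Lemma \ref{lem:test}(iii) to the first change and then Lemma \ref{lem:test}(ii) to the second, both with $h=\I(s\ge\ell)$. Adding the inequalities gives \eqref{eq:step}. Theorem \ref{thm:comp} bounds the expectation by $g_\emptyset(0)=\alpha$. \qed

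\subsection{Proof under Assumption \ref{asmp:out}(ii)(b)}

Here $r=|\cD|$ is fixed, but the controls can influence the epidemic. Use \eqref{eq:thin} on $\cM$. On $\cD$, similarly write $X_i=\max(X_i^-,R_i)$ with $X_i^-$ of mean $q^-$. By Lemma \ref{lem:test}(i), computing the test from $X^+$ and $X^-$ can only increase it. After conditioning on the $R_j$ and on the coordinates outside $\cM\cup\cD$, we may thus assume that $q_j=q^+$ on $\cM$ and $q_i=q^-$ on $\cD$.

For $y\in\{0,1\}^\cD$, the set $\cE_y(X_\cM)=\cE(X_\cM,y)\cap\cM$ is an increasing stopping set on $\cM$, and it increases with $y$. Take an exploration of $\cE_y$. Let $S_k$ be the sum of the first $k$ revealed values, and let $\nu_y=|\cE_y|$. Then $S_k$ is a Bernoulli random walk as in Lemma \ref{lem:test}. For $k<|\cM|$, define
\[
\rho_k(s,y)=\P(\nu_y>k\mid S_k=s).
\]

First, $\rho_k$ does not depend on the exploration. Indeed, the pair $(\nu_y,S_{\nu_y})$ does not, and
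\[
\P(\nu_y\le k,\ S_k=s)=\sum_{i\le k}\sum_u\P(\nu_y=i,\ S_{\nu_y}=u)\,\P\{\Bin(k-i,q^+)=s-u\}.
\]

Second, $\rho_k$ is nondecreasing in $y$. If $y\le y'$, reveal the members of $\cE_y$ and continue to an exploration of $\cE_{y'}$, using Lemma \ref{lem:basic}(iii). This explores both sets with the same walk, and $\nu_y\le\nu_{y'}$.

Third, $\rho_k$ is nondecreasing in $s$. Fix $0\le s<k$ and put
\[
\chi(u)=\frac{\I(u=s+1)}{\P(S_k=s+1)}-\frac{\I(u=s)}{\P(S_k=s)}.
\]
For $A\subset\cM$, let $g_A(u)=\E\,\chi(u+\Bin(k-|A|,q^+))$ if $|A|\le k$, and let $g_A=0$ otherwise. Condition \eqref{eq:step} holds with equality when $|A|\ne k$. When $|A|=k$, its left-hand side is $-\E\{\I(S_k\ge\ell)\chi(S_k)\}\in\{0,-1\}$. Theorem \ref{thm:comp} gives
\[
\rho_k(s,y)-\rho_k(s+1,y)=\E\{\I(\nu_y\le k)\chi(S_k)\}=\E\,g_{\cE_y}(S_{\nu_y})\le g_\emptyset(0)=0 .
\]

Finally, reveal $X_\cD$, let $D_r$ be its sum, and explore $\cE_y$ at $y=X_\cD$. Write $\nu=\nu_{X_\cD}$. The walk $(S_k)$ is independent of $X_\cD$, so
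\[
h_k(s,d)\equiv\P(\nu>k\mid S_k=s,D_r=d)=\E\{\rho_k(s,X_\cD)\mid D_r=d\}.
\]
This is nondecreasing in $s$. It is also nondecreasing in $d$, because uniformly random subsets of $\cD$ of sizes $d$ and $d+1$ can be coupled to be nested. The increment $S_{k+1}-S_k$ is independent of $(\I(\nu>k),S_k,D_r)$. Telescoping and applying Lemma \ref{lem:test}(ii), we obtain
\[
\E\,\phi_{\nu,r}(S_\nu,D_r)=\alpha+\sum_{k=0}^{|\cM|-1}\E\big[h_k(S_k,D_r)\{\phi_{k+1,r}(S_{k+1},D_r)-\phi_{k,r}(S_k,D_r)\}\big]\le\alpha .
\]
The theorem follows from \eqref{eq:pphi}. \qed

\section{Proofs of Theorem \ref{thm:limit} and Corollaries \ref{cor:theta} and \ref{cor:match}}

\begin{proof}[\bf Proof of Theorem \ref{thm:limit}]
By Assumption \ref{asmp:out}(i), $N^*_{11}\ge N_{11}$. Outside the event in Theorem \ref{thm:fisher}, the pair $(a,b)=(N^*_{11},N^*_{10})$ is therefore feasible, and $\COR\le\overline{\COR}_\Lambda(N)$. This proves (i).

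For (ii), fix $\varepsilon>0$, and let $s,a,d,b\to\infty$ with $sb/(ad)\ge(1+\varepsilon)\Lambda$. The mass function $f$ behind \eqref{eq:p} satisfies
\[
\frac{f(u+1)}{f(u)}=\frac{\Lambda(s+a-u)(s+d-u)}{(u+1)(b-s+u+1)},
\]
which decreases in $u$ on the support. For any fixed positive integer $L$, its value at $u=s-L$ is eventually at most $(1+\varepsilon)^{-1/2}$. Then $f(u)\le(1+\varepsilon)^{-L/2}f(u-L)$ for all $u\ge s$, so $p_\Lambda\le(1+\varepsilon)^{-L/2}$. Hence $p_\Lambda\to0$. If instead $sb/(ad)\le\Lambda/(1+\varepsilon)$, the same argument gives $1-p_\Lambda(s,a,d,b)\le p_{1/\Lambda}(a,s,b,d)\to0$.

Take any sequence of tables as in (ii). Eventually, every pair with $a\ge N_{11}$ and $b/a\ge(1+\varepsilon)\Lambda N_{00}/N_{01}$ is infeasible. The pair $a=N_{11}$, $b=\lfloor\Lambda N_{11}N_{00}/\{(1+\varepsilon)N_{01}\}\rfloor$ is eventually feasible. Letting $\varepsilon\to0$ proves (ii).
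\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:theta}]
Condition on the $B_j$ outside $\cM\cap\cP$ and on the set $\mathcal B=\{j\in\cM\cap\cP:Z_j=1,B_j=0\}$. For the other members of $\cM\cap\cP$, the variable $B_j$ matters only if $Z_j=1$, in which case it equals one. We may thus set $B_j=1$ for all of them without changing the data.

The vaccination statuses in $\cP\setminus\mathcal B$ remain conditionally independent. The odds of being unvaccinated are multiplied by $1/\theta$ on $\cM$ and are unchanged on $\cD$. So Theorem \ref{thm:fisher} applies to $\cP\setminus\mathcal B$ with parameter $\Lambda/\theta$. By \eqref{eq:nodirect}, the starred counts of this group equal its observed counts. Restoring $\mathcal B$ only adds vaccinated cases, which cannot create a rejection by \eqref{eq:pphi} and Lemma \ref{lem:test}(i).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:match}]
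Put $\Lambda'=\Lambda/\theta$. Under \eqref{eq:theta}, condition as in the previous proof and remove $\mathcal B$ from $\cM$. Dropping a matched set with a vaccinated case cannot increase the $p$-value. In both settings of the corollary, the remaining cases are exactly the reached members of $\cM$, and $\odds(q_j)\le\Lambda'\odds(q(C_j))$ on $\cM$.

Write $X_j=X_j^+R_j$ as in \eqref{eq:thin}, where $X^+_j$ now has odds $\Lambda'\odds(q(C_j))$. Raising the value of a case from $X_j=0$ to $X_j^+=1$ raises the observed sum by one and the reference sum by at most one. So computing the $p$-value from $X^+$ cannot increase it.

By Assumption \ref{asmp:controls}, we may generate $m$ controls for every $j\in\cM$ in advance. Let $t_j$ be $X_j^+$ plus the number of these controls who are unvaccinated. Condition on all $t_j$ and $R_j$, and on the coordinates outside $\cM$. The $X_j^+$ are then independent with means $\Lambda't_j/(\Lambda't_j+m+1-t_j)$, and the cases form an increasing stopping set. Coordinates with mean zero or one are fixed and cancel from the $p$-value. Corollary \ref{cor:known} applies to the rest.
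\end{proof}

\section{Proofs of Theorem \ref{thm:clt} and Corollary \ref{cor:std}}

We write $\lesssim$ for an inequality up to an absolute constant, $\TV$ for total variation distance, and $G$ for an independent standard normal variable. The first step is an approximate version of the merging in Theorem \ref{thm:comp}.

\begin{lemma}\label{lem:merge}
Let $T$ be normal with mean zero and variance $V\ge1$, and let $X$ be an independent Bernoulli variable with mean $q\in(0,1)$. For $w\in(0,1]$, put $\xi=w(X-q)$ and $v=w^2q(1-q)$. Let $T'$ be normal with mean zero and variance $V+v$.
\begin{enumerate}[label=(\roman*),topsep=0.5ex,itemsep=0ex]
\item $\TV(T+\xi,T')\lesssim vV^{-3/2}$.
\item There are a variable $R$ independent of $T'$ and nondecreasing functions $\tilde t_r:\mathbb R\to\mathbb R$ and $\tilde x_r:\mathbb R\to\{0,1\}$ with the following property. If $|h|\le1$ and $h$ is $\lambda$-Lipschitz in its last argument, then
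\[
\big|\E\,h(T,X,T+\xi)-\E\,h(\tilde t_R(T'),\tilde x_R(T'),T')\big|\lesssim vV^{-3/2}+\lambda v/V .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_0$ and $f$ be the densities of $T$ and $T'$. The two densities in (i) are $\E f_0(t-\xi)$ and $\E f_0(t-\sqrt vG)$. The variables $\xi$ and $\sqrt vG$ have the same first two moments, and their third absolute moments are $\lesssim v$. Since $\int|f_0'''|\lesssim V^{-3/2}$, Taylor's theorem gives (i).

For (ii), the function $F(t)=\P(X=1\mid T+\xi=t)$ has odds $\odds(q)\exp[(w/V)\{t+w(q-1/2)\}]$. It is thus a logistic distribution function, and
\begin{align}\label{eq:logis}
F'(t)=\frac wVF(t)\{1-F(t)\}\le\frac{wq(1-q)}{V}e^{(|t|+1)/V},\qquad |F''(t)|\le\frac{F'(t)}{V}.
\end{align}
Let $R$ have distribution function $F$. Put $\tilde x_r(t)=\I(t\ge r)$, $\tilde X=\tilde x_R(T')$ and $T^\circ=T'-w(\tilde X-q)$. If $T'$ had the distribution of $T+\xi$, then $(T^\circ,\tilde X)$ would have that of $(T,X)$. So (i) gives
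\begin{align}\label{eq:tv1}
\TV\{(T^\circ,\tilde X),(T,X)\}\lesssim vV^{-3/2}.
\end{align}
However, $T^\circ$ jumps down by $w$ when $T'$ crosses $R$. We flatten the jump by defining
\[
\tilde t_r(t)=\begin{cases}t+wq,&t<r-w/2,\\ r+w(q-1/2),&|t-r|\le w/2,\\ t-w(1-q),&t>r+w/2.\end{cases}
\]
This function is continuous and nondecreasing. With $\tilde T=\tilde t_R(T')$, \eqref{eq:logis} gives
\begin{align}\label{eq:l1}
\E|\tilde T+w(\tilde X-q)-T'|\le\P(|T'-R|\le w/2)\lesssim\frac vV\,\E e^{|T'|/V}\lesssim\frac vV .
\end{align}

It remains to compare $(\tilde T,\tilde X)$ with $(T^\circ,\tilde X)$. On $\{\tilde X=1\}$, the densities of $\tilde T$ and $T^\circ$ at the point $r+w(q-1/2)$ are
\[
f(r+w/2)F(r)+F'(r)\int_0^{w/2}f(r+u)\,{\rm d}u\qquad\text{and}\qquad f(r+w/2)F(r+w/2).
\]
On $\{\tilde X=0\}$, they are
\[
f(r-w/2)\{1-F(r)\}+F'(r)\int_0^{w/2}f(r-u)\,{\rm d}u\qquad\text{and}\qquad f(r-w/2)\{1-F(r-w/2)\}.
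\]
The two differences equal $\int_0^{w/2}\{F'(r)f(r\pm u)-F'(r\pm u)f(r\pm w/2)\}\,{\rm d}u$. By the mean value theorem and \eqref{eq:logis}, their absolute values are
\[
\lesssim\frac vV\,e^{|r|/V}\sup_{|t-r|\le1/2}\big\{|f'(t)|+f(t)/V\big\}.
\]
Substituting $r=\sqrt Vy$ and using $1\le V\le V+v\le2V$, we find that the integral over $r$ is $\lesssim vV^{-3/2}$. With \eqref{eq:tv1}, this gives $\TV\{(\tilde T,\tilde X),(T,X)\}\lesssim vV^{-3/2}$. To obtain (ii), first replace $(T,X)$ by $(\tilde T,\tilde X)$ in all three arguments of $h$, and then replace the last argument by $T'$ using \eqref{eq:l1}.
\end{proof}

\begin{lemma}\label{lem:smooth}
In the setting of Theorem \ref{thm:clt}, let $\psi:\mathbb R\to[0,1]$ be nondecreasing and $L$-Lipschitz with $L\ge1$, and let $\sigma\ge1$. Then, for an absolute constant $K_1$,
\[
\E\,\psi\left(\frac{\sigma G+S}{\sqrt{\sigma^2+V}}\right)\le\E\,\psi(G)+\frac{K_1L}{\sigma}.
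\]
\end{lemma}

\begin{proof}
Let $v_j=w_j^2q_j(1-q_j)$ and $V_A=\sigma^2+\sum_{j\in A}v_j$. Let $T_A$ be normal with mean zero and variance $V_A$, independent of $X$. For $x$ with $A\subset\cE(x)$, put
\[
\Psi_A(t,x)=\psi\left(\frac{t+\sum_{i\in\cE(x)\setminus A}w_i(x_i-q_i)}{\sqrt{V_{\cE(x)}}}\right)-\psi\left(\frac t{\sqrt{V_A}}\right).
\]
This function is bounded by one and is $2LV_A^{-1/2}$-Lipschitz in $t$. Call $(A,\gamma,J)$ admissible if $\gamma:\mathbb R\to\{0,1\}^A$ is nondecreasing, $J$ is an upper half-line (possibly empty or all of $\mathbb R$), and $A\subset\cE(\gamma(t),0)$ for $t\in J$. We prove by downward induction on $|A|$ that admissible triples satisfy
\begin{align}\label{eq:ind}
\Delta(A,\gamma,J)\equiv\E\big[\I(T_A\in J)\,\Psi_A\{T_A,(\gamma(T_A),X_{A^c})\}\big]\le K_1LV_A^{-1/2}.
\end{align}
The case $A=\emptyset$, $J=\mathbb R$ is the lemma.

The set $J'=\{t\in J:\cE(\gamma(t),0)\ne A\}$ is an upper half-line, and values in $J\setminus J'$ contribute zero. If $J'$ is empty, as it is for $A=[n]$, we are done. Otherwise, the sets $\cE(\gamma(t),0)\setminus A$ for $t\in J'$ are nonempty, nested and finite in number, so they have a common element $j$. Put $A'=A\cup\{j\}$ and $\xi=w_j(X_j-q_j)$. Then $\Delta(A,\gamma,J)=\Delta_1+\Delta_2$, where
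\begin{align*}
\Delta_1&=\E\left[\I(T_A\in J')\left\{\psi\left(\frac{T_A+\xi}{\sqrt{V_{A'}}}\right)-\psi\left(\frac{T_A}{\sqrt{V_A}}\right)\right\}\right],\\
\Delta_2&=\E\big[\I(T_A\in J')\,\Psi_{A'}\{T_A+\xi,(\gamma(T_A),X_j,X_{(A')^c})\}\big].
\end{align*}

Choose $\psi_0\in[0,1]$ such that $\psi(t/\sqrt{V_A})$ is at least $\psi_0$ on $J'$ and at most $\psi_0$ off $J'$. By Lemma \ref{lem:merge}(i),
\[
\Delta_1\le\E\left\{\psi\left(\frac{T_A+\xi}{\sqrt{V_{A'}}}\right)-\psi_0\right\}_+-\E\{\psi(G)-\psi_0\}_+\lesssim v_jV_A^{-3/2}.
\]

For $\Delta_2$, apply Lemma \ref{lem:merge}(ii) with $\lambda=2LV_A^{-1/2}$ and
\[
h(t,x_j,t')=\I(t\in J')\,\E\,\Psi_{A'}\{t',(\gamma(t),x_j,X_{(A')^c})\}.
\]
Define $\gamma_r(t)=(\gamma(\tilde t_r(t)),\tilde x_r(t))$ and $J_r=\{t:\tilde t_r(t)\in J'\}$. Each $(A',\gamma_r,J_r)$ is admissible, and
\[
|\Delta_2-\E\,\Delta(A',\gamma_R,J_R)|\lesssim Lv_jV_A^{-3/2}.
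\]
The induction hypothesis now gives $\Delta(A,\gamma,J)\le K_1LV_{A'}^{-1/2}+K_2Lv_jV_A^{-3/2}$, where $K_2$ is absolute and does not depend on $K_1$. Since $V_{A'}\le2V_A$, we have $V_A^{-1/2}-V_{A'}^{-1/2}\ge v_jV_A^{-3/2}/6$. Taking $K_1=6K_2$ proves \eqref{eq:ind}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:clt}]
Put $x'=x\{m/(m+\sigma^2)\}^{1/2}$ and $\psi(t)=\min[1,\{1+L(t-x')\}_+]$. On the event in the theorem, $(\sigma G+S)/\sqrt{\sigma^2+V}\ge x'-\sigma|G|/\sqrt m$, so $\psi$ at this point is at least $1-L\sigma|G|/\sqrt m$. Also,
\[
\E\,\psi(G)\le1-\Phi(x'-1/L)\le1-\Phi(x)+1/L+\sigma^2/m .
\]
By Lemma \ref{lem:smooth}, the probability of the event is at most
\[
1-\Phi(x)+\frac1L+\frac{\sigma^2}m+\frac{K_1L}\sigma+\frac{L\sigma}{\sqrt m}.
\]
Take $\sigma=m^{1/4}$ and $L=m^{1/8}$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:std}]
Consider any sequence of populations with $m\to\infty$, and write $\zeta=\Phi^{-1}(1-\alpha)>0$. Put $\omega_c=\{1-q(c)\}/\{\Lambda q(c)\}$ and $q_c^+=1/(1+\omega_c)$. By Assumption \ref{asmp:controls}, we can use \eqref{eq:thin} with mean $q_c^+$ at level $c$. Given the $R_j$ and the coordinates outside $\cM$, the reached members of $\cM$ form an increasing stopping set for $X^+$. Let $k_c$ be their number at level $c$, and let $s_c$ be the sum of their $X_j^+$. Then $s_c\ge N_{01\mid c}$ and $\sum_c(k_c-s_c)\le N^*_{11}$.

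The derivative of $\underline N$ with respect to $N_{01\mid c}$ is at least
\[
\hat\omega_c\left\{1-\frac{\zeta(1+\hat\omega_c)}{2\hat V^{1/2}}-\zeta\left(\frac1{N_{10\mid c}}+\frac1{N_{00\mid c}}\right)^{1/2}\right\}.
\]
With probability tending to one, this is positive throughout the region $\sum_cN_{01\mid c}\ge m$. We may therefore replace $N_{01\mid c}$ by $s_c$ in $\hat N$ and $\hat V$. It then suffices to bound the probability that $\sum_ck_c\ge m$ and
\begin{align}\label{eq:std}
\sum_c\frac{s_c-k_cq_c^+}{q_c^+}+\sum_cs_c(\hat\omega_c-\omega_c)>\zeta\hat V^{1/2}.
\end{align}

Along an exploration, the values revealed at level $c$ are independent with mean $q_c^+$. Hoeffding's inequality and a union bound over the possible values of $k_c$ give $|s_c-k_cq_c^+|\le O_\P(1)k_c^{2/3}$. By the central limit theorem and quantile coupling, $\hat\omega_c-\omega_c=\sigma_c\{G_c+o_\P(1)\}$. Here $\sigma_c^2=\omega_c^2/[r_cq(c)\{1-q(c)\}]$, and the $G_c$ are independent standard normal variables, independent of the epidemic and of $X^+$. Define
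\[
\Omega=\sum_c(k_cq_c^+\sigma_c)^2,\qquad V^*=\sum_ck_c\omega_c+\Omega,\qquad
S^*=\sum_c\frac{s_c-k_cq_c^+}{q_c^+}+\sum_ck_cq_c^+\sigma_cG_c .
\]
On $\{\sum_ck_c\ge m\}$, $V^*$ is at least a constant multiple of $m$. Moreover, $k^{2/3}\le\varepsilon k+\varepsilon^{-2}$ for all $k\ge0$ and $\varepsilon>0$. It follows that, on this event, $\hat V/V^*=1+o_\P(1)$ and the left-hand side of \eqref{eq:std} is $S^*+o_\P(1)\sqrt{V^*}$.

The last term of $S^*$ is conditionally normal with variance $\Omega$, and $\Omega$ increases with the reached set. To apply Theorem \ref{thm:clt}, add finitely many auxiliary individuals $i=1,2,\ldots$ with mean $1/2$ and weight $2\sqrt\epsilon$, and include $i$ in the set exactly when $i\epsilon\le\Omega$. The enlarged set is an increasing stopping set. As $\epsilon\to0$ with the population fixed, its weighted sum and variance converge in distribution to $(S^*,V^*)$. The weights $1/q_c^+$ are bounded, so after rescaling, Theorem \ref{thm:clt} and the portmanteau theorem give
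\[
\P\Big(S^*>x\sqrt{V^*},\ \sum_ck_c\ge m\Big)\le1-\Phi(x)+O(m^{-1/8})\qquad(x\ge0).
\]
Let $m\to\infty$ and then $x\uparrow\zeta$.
\end{proof}

\section{Proof of Proposition \ref{prop:nec}}

In each example, $\cM=\{1,\ldots,k\}$ and the cases are its infected members. The controls are $r$ further individuals who are never infected. Each $I_j(z)$ will be free of $z_j$, so there is no direct effect. As $r\to\infty$ with $k$ fixed, Fisher's one-sided $p$-values converge in probability to the binomial $p$-values with parameter $1/2$ computed from the cases. It thus suffices to show that the relevant binomial $p$-value is strictly below $\alpha$ with probability arbitrarily close to $1$ in (i) and (ii), and to $1/2$ in (iii).

(i) Let $\ell_i$ be the largest integer with $\P\{\Bin(i,1/2)\le\ell_i\}<\alpha$. Set $I_j(z)=1$ if and only if $\sum_{u\le i}(1-z_u)>\ell_i$ for all $1\le i<j$. Both parts of Assumption \ref{asmp:cont} hold. The cases are $1,\ldots,\nu$, where $\nu$ is the first $i$ at which the inequality fails, or $k$ if it never does. If it fails, the $p$-value in the direction of harm is below $\alpha$. Since $\ell_i=i/2-O(\sqrt i)$, the law of the iterated logarithm shows that it fails with probability tending to one as $k\to\infty$.

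(ii) Replace $1-z_u$ by $z_u$ in the previous example. Assumption \ref{asmp:cont}(ii) still holds, and the direction of the test is reversed.

(iii) Divide $\cM$ into groups of size $g\ge2$. Let $I_j(z)=1$ if and only if all other members of the group of $j$ are unvaccinated. Assumption \ref{asmp:cont}(i) holds. In one group, the number of unvaccinated cases minus the number of vaccinated cases equals $g$ with probability $2^{-g}$, equals $-1$ with probability $g2^{-g}$, and is zero otherwise. It has mean zero and variance $g(g+1)2^{-g}$, while the expected number of cases is $2g2^{-g}$. As the number of groups grows, the standardized binomial statistic therefore converges to a centered normal variable with variance $(g+1)/2$. The rejection probability tends to $1-\Phi[\Phi^{-1}(1-\alpha)\{2/(g+1)\}^{1/2}]$, which approaches $1/2$ as $g\to\infty$. \qed

\end{document}
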